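\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}

\begin{document}
\title{Distinct Fringe Subtrees in Random Trees: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seelbach Benkner and Wagner showed that, for a wide range of notions of isomorphism, the fringe subtrees of a random tree with $n$ vertices fall into $\Theta(n/\sqrt{\log n})$ classes if the tree is simply generated, and into $\Theta(n/\log n)$ classes if it comes from a very simple family of increasing trees. We give a short proof of both theorems, with the same hypotheses and constants, in expectation and with high probability. Instead of counting the fringe subtrees of each size separately, we count those of size at least $k$, for which an elementary estimate suffices. Apart from textbook facts on branching processes, we use only the cycle lemma and the local limit theorem.
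\end{abstract}
\maketitle

\section{Introduction}

Every vertex of a rooted tree, taken together with its descendants, forms a \emph{fringe subtree}. If a tree is stored with only one copy of each fringe subtree, the result is a directed acyclic graph, the \emph{minimal DAG}. The number of distinct fringe subtrees therefore measures how well the tree can be compressed in this way.

For uniformly random trees from many families, Flajolet, Sipala and Steyaert \cite{FSS} found that the mean of this number is asymptotic to a constant times $n/\sqrt{\log n}$, where $n$ is the number of vertices. Ralaivaosaona and Wagner \cite{RW} gave a second proof for simply generated trees. For binary search trees the order is $n/\log n$, by work of Flajolet, Gourdon and Mart\'inez \cite{FGM} and Devroye \cite{Dev98}.

Seelbach Benkner and Wagner \cite{SW} treated both kinds of trees in one setting, in which the meaning of ``distinct'' is left open. Let $\mathcal{F}$ be a family of trees, let $\mathcal{F}_k$ be the set of its members with $k$ vertices, and let $T_k$ be a random element of $\mathcal{F}_k$ (the models are described in Section~\ref{sec:prelim}). For every $k$, fix a partition $\mathcal{I}_k$ of $\mathcal{F}_k$, whose blocks are called \emph{isomorphism classes}. One may, for instance, ignore labels or the order of branches. Write $A_n$ for the number of classes that contain a fringe subtree of $T_n$. The partitions are subject to two conditions:
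\begin{itemize}
\item[(C1)] $C_1 = \limsup_{k\to\infty} \frac1k \log |\mathcal{I}_k|$ is finite.
\item[(C2)] For some constant $C_2>0$ and some sets $\mathcal{J}_k \subseteq \mathcal{I}_k$, as $k \to \infty$,
\begin{itemize}
\item[(C2a)] the class of $T_k$ lies in $\mathcal{J}_k$ with probability tending to $1$, and
\item[(C2b)] $\max_{I \in \mathcal{J}_k} \Prob(T_k \in I) \leq e^{-C_2k+o(k)}$.
\end{itemize}
\end{itemize}
The main results of \cite{SW} are the following two theorems. As usual, ``with high probability'' refers to a probability that tends to $1$ as $n\to\infty$.

\begin{theo}[{\cite[Theorem 1]{SW}}]\label{thm:sg}
Suppose that $\mathcal{F}$ is simply generated and that its offspring distribution has mean $1$ and variance $\sigma^2 \in (0,\infty)$. Put $\kappa = \sqrt{2/(\pi\sigma^2)}$. Under (C1) and (C2),
\begin{itemize}
\item[(i)] $\displaystyle (1+o(1))\frac{\kappa\sqrt{C_2}\,n}{\sqrt{\log n}} \leq \Ex(A_n) \leq (1+o(1))\frac{\kappa\sqrt{C_1}\,n}{\sqrt{\log n}}$,
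\item[(ii)] bounds of the same form hold for $A_n$ itself with high probability.
\end{itemize}
\end{theo}

\begin{theo}[{\cite[Theorem 2]{SW}}]\label{thm:inc}
Suppose that $\mathcal{F}$ is the family of recursive trees ($\alpha=0$), of $d$-ary increasing trees with $d \geq 2$ ($\alpha=-1/d$), or of generalized plane-oriented recursive trees with parameter $r>0$ ($\alpha=1/r$). Put $\kappa = 1/(1+\alpha)$. Under (C1) and (C2),
\begin{itemize}
\item[(i)] $\displaystyle (1+o(1))\frac{\kappa C_2 n}{\log n} \leq \Ex(A_n) \leq (1+o(1))\frac{\kappa C_1 n}{\log n}$,
\item[(ii)] bounds of the same form hold for $A_n$ itself with high probability.
\end{itemize}
\end{theo}

The proof in \cite{SW} is a cut-point argument, as in \cite{FGM,Dev98,RW}: below a size of order $\log n$ there are few classes, and above such a size there are few repetitions. We keep this idea. What we replace is the counting of the subtrees above the cut-point. In \cite{SW} this is done one size at a time, using sharp estimates for the mean and variance of each count. These rest on Janson \cite[Lemmas 5.1, 5.2, 6.1 and 6.2]{Jan16} for simply generated trees, and on Fuchs \cite{Fuchs} for increasing trees. A union bound over the sizes up to a second cut-point $n^{\varepsilon}$ follows, and still larger subtrees are estimated separately.

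Later, Wagner \cite{Wag} proved that the lower bound of \cite{SW} is asymptotically exact for the number of distinct binary trees on the fringe of a binary search tree. Brandenberger, Chin and Mossel \cite{BCM} found the order of magnitude for critical beta-splitting trees, again starting from the mean and variance of the count for each size.

In this paper, we work with a single quantity,
\[
N_{n,k} = \text{the number of fringe subtrees of $T_n$ with at least $k$ vertices}.
\]
In a simply generated tree, whether a vertex contributes to $N_{n,k}$ can be read off from fewer than $k$ consecutive entries of the degree sequence, however large its subtree is. A trivial variance bound for independent degrees is then strong enough to survive the conditioning on the size of the tree. In an increasing tree, one step of the growth process replaces $N_{n,k}$, on average, by a convex combination of $N_{n,k}$ and $N_{n,k-1}$. This gives its mean and a variance bound in one induction. Finally, the expected number of repeated subtrees can be compared directly with $\Ex(N_{n,k})$. No estimate for the number of subtrees of a single size is needed, and neither is a second cut-point.

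Several of the ingredients are familiar. Lemma~\ref{lem:indep} is standard and is also used in \cite{SW}. Fringe subtree counts are written as cyclic sums in \cite{Jan16,CD}, and removing a conditioning by dividing by its probability is a common device. Local dependence was used for subtree counts in binary search trees and recursive trees by Devroye \cite{Dev91}; see also \cite[Appendix]{LP}, where vertices with at least $k$ descendants are counted. The mean in Lemma~\ref{lem:inc} is equivalent to the known formula quoted in \cite[Lemma 3]{SW}. All three lemmas are proved below.

\section{Preliminaries}\label{sec:prelim}

The size $|t|$ of a tree $t$ is the number of its vertices, and $\deg(v)$ is the number of children of $v$. Sizes are always restricted to those for which the random tree exists. A fringe subtree of a labelled tree is viewed as a member of $\mathcal{F}$ by relabelling it with $1,2,\ldots$ in an order-preserving way. Note that different fringe subtrees of equal size are disjoint.

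Each of the models below has \emph{product form}: the probability of a tree in $\mathcal{F}_n$ is proportional to its weight, which is a product of one factor per vertex, depending only on the degree of that vertex.

\begin{lemma}\label{lem:indep}
Given their number, the fringe subtrees of size $j$ in $T_n$, listed in a suitable order, are independent copies of $T_j$.
\end{lemma}

\begin{proof}
Cut these subtrees out, recording only where each was attached and, for labelled trees, which set of labels it carried. Condition on this remainder, and number its gaps $1,\ldots,z$. The gaps can be filled with arbitrary members of $\mathcal{F}_j$: this does not change the subtree size at any remaining vertex, and an increasing labelling stays increasing. So the trees with the given remainder correspond bijectively to the $z$-tuples of members of $\mathcal{F}_j$. The weight of such a tree is a constant times the product of the weights of the $z$ pieces, which proves the claim.
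\end{proof}

\subsection{Simply generated families of trees and Galton--Watson trees}

In a simply generated family, a plane tree is chosen with probability proportional to $\prod_v \phi_{\deg(v)}$, for given weights $\phi_m \geq 0$. As in \cite{SW}, we also allow uniformly random trees with additional structure whose underlying plane tree has such a law. These are trees with $\phi_m$ types of vertices of degree $m$, such as $d$-ary trees, and labelled trees, where children are ordered by their labels and $\phi_m=1/m!$. All of these have product form, and $N_{n,k}$ depends only on the underlying plane tree.

In Theorem~\ref{thm:sg}, this plane tree is a Galton--Watson tree $T$ conditioned on $|T|=n$, and the offspring distribution $\xi$ satisfies $\Ex(\xi)=1$ and $0<\Var(\xi)=\sigma^2<\infty$. In particular, $\Prob(\xi=0)>0$ and $T$ is almost surely finite. Let $h$ be the greatest common divisor of the support of $\xi$, so that $|T|\equiv 1 \pmod h$. Let $\xi_1,\xi_2,\ldots$ be independent copies of $\xi$, and put $S_n=\xi_1+\cdots+\xi_n$.

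The \emph{code} of a plane tree is the list of its degrees in depth-first order. It determines the tree, and non-negative integers $d_1,\ldots,d_n$ form a code if and only if their sum is $n-1$ and $d_1+\cdots+d_\ell \geq \ell$ for all $\ell<n$ \cite[Lemma 15.2]{Jan12}. Hence no code is a proper prefix of another. The code of the fringe subtree at the $i$-th vertex is a block of consecutive entries that starts at position $i$. We use two classical results.
\begin{itemize}
\item \emph{The cycle lemma} (\cite{DM}; see \cite[Corollary 15.4]{Jan12}). If $n$ non-negative integers have sum $n-1$, then exactly one of the $n$ cyclic shifts of their sequence is a code.
\item \emph{The local limit theorem} \cite[Chapter VII, Theorem 1]{Pet}, in the special case
\begin{equation}\label{eq:llt}
\Prob(S_n=n-1) \sim \frac{h}{\sqrt{2\pi\sigma^2 n}} \qquad (n\to\infty,\ n\equiv 1 \bmod h).
\end{equation}
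\end{itemize}

\begin{lemma}\label{lem:sg}
Put $p_k=\Prob(|T|\geq k)$. Then $p_k \sim \sqrt{2/(\pi\sigma^2k)}$ as $k\to\infty$, and uniformly for $1\leq k\leq n$,
\[
\Ex\big((N_{n,k}-np_k)^2\big) = O(kn^{3/2}).
\]
\end{lemma}

\begin{proof}
For a plane tree $t$ of size $n$, each cyclic shift of $(\xi_1,\ldots,\xi_n)$ equals the code of $t$ with probability $\Prob(T=t)$. By the cycle lemma, these events, taken over all shifts and all $t$, partition the event $S_n=n-1$. Therefore
\[
\Prob(S_n=n-1)=n\,\Prob(|T|=n),
\]
and given $S_n=n-1$, the unique shift that is a code is distributed as the code of $T_n$. By \eqref{eq:llt}, we have $\Prob(|T|=n)\sim h(2\pi\sigma^2)^{-1/2}n^{-3/2}$ for $n \equiv 1 \pmod h$. Summing over such $n\geq k$ gives the formula for $p_k$.

Now read the indices of $\xi_1,\ldots,\xi_n$ modulo $n$. Let $X_i$ be the indicator of the event that none of the blocks $(\xi_i,\ldots,\xi_{i+\ell-1})$ with $1\leq \ell<k$ is a code, and put $X=X_1+\cdots+X_n$. If $(\xi_1,\ldots,\xi_n)$ is the code of a tree, then the only code among the blocks starting at $i$ is that of the $i$-th fringe subtree. So $X$ counts the fringe subtrees of size at least $k$. Since $X$ is invariant under cyclic shifts, its law given $S_n=n-1$ is that of $N_{n,k}$.

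Without the conditioning, $\Ex(X_i)=1-\sum_{|t|<k}\Prob(T=t)=p_k$. Moreover, $X_i$ is independent of $X_j$ for all but at most $2k$ values of $j$, so $\Var(X)\leq 2kn$. Thus
\[
\Ex\big((N_{n,k}-np_k)^2\big) = \Ex\big((X-np_k)^2 \mid S_n=n-1\big) \leq \frac{2kn}{\Prob(S_n=n-1)} = O(kn^{3/2})
\]
by \eqref{eq:llt}.
\end{proof}

\subsection{Families of increasing trees}

The random trees of Theorem~\ref{thm:inc} grow from a root labelled $1$. To obtain $T_{n+1}$ from $T_n$, one attaches a leaf labelled $n+1$ to a vertex $v$ chosen with probability proportional to $1+\alpha\deg(v)$. Recursive trees are unordered. In a $d$-ary tree, the leaf takes one of the $d-\deg(v)$ free positions at $v$, and in a plane-oriented tree it takes one of the $\deg(v)+1$ places in the order of the children, uniformly in both cases.

The labels record the history of the tree, so its probability is the product of the probabilities of the steps. This product is constant on $\mathcal{F}_n$ for recursive and $d$-ary trees, and proportional to $\prod_v \binom{r+\deg(v)-1}{\deg(v)}$ for generalized plane-oriented trees. These are the distributions considered in \cite{SW}, and they have product form.

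On any tree with $s$ vertices, the numbers $1+\alpha\deg(v)$ add up to
\[
w_s = s+\alpha(s-1).
\]
As $\alpha>-1$, the $w_s$ form an increasing arithmetic progression with $w_1=1$.

\begin{lemma}\label{lem:inc}
For $1\leq k\leq n$, we have
\[
\Ex(N_{n,k}) = 1+\frac{n-k}{w_k} \qquad\text{and}\qquad \Var(N_{n,k})\leq \frac n4 .
\]
\end{lemma}

\begin{proof}
We use induction on $n$, for all $k$ at once. Since $N_{n,1}=n$ and $N_{n,n}=1$ for every $n$, it suffices to pass from $n$ to $n+1$ when $2\leq k\leq n$.

The difference $N_{n+1,k}-N_{n,k}$ is $1$ if the new leaf is attached within a fringe subtree of size $k-1$, and $0$ otherwise. There are $N_{n,k-1}-N_{n,k}$ such subtrees. They are disjoint, and each receives the leaf with probability $\theta=w_{k-1}/w_n\in(0,1)$. Hence
\begin{equation}\label{eq:convex}
\Ex(N_{n+1,k}\mid T_n) = (1-\theta)N_{n,k}+\theta N_{n,k-1}.
\end{equation}
Taking expectations and using the induction hypothesis, we get
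\[
\Ex(N_{n+1,k})-\Ex(N_{n,k}) = \frac{w_{k-1}}{w_n}\Big(\frac{n-k+1}{w_{k-1}}-\frac{n-k}{w_k}\Big) = \frac{w_k+(n-k)(w_k-w_{k-1})}{w_nw_k}=\frac1{w_k},
\]
as required. Since the variance is convex, the right side of \eqref{eq:convex} has variance at most $n/4$. Given $T_n$, the variable $N_{n+1,k}$ is a constant plus an indicator, so its conditional variance is at most $1/4$. The law of total variance yields $\Var(N_{n+1,k})\leq (n+1)/4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sg} and Theorem~\ref{thm:inc}}\label{sec:proof}

We prove the two theorems together. Put $\gamma=\frac12$ for simply generated trees and $\gamma=1$ for increasing trees, and let $a_n=\kappa n/(\log n)^{\gamma}$. For a fixed $c>0$, our cut-point is
\[
k=\Big\lceil \frac{\log n}{c}\Big\rceil .
\]
In Lemma~\ref{lem:sg} we then have $np_k\sim c^{1/2}a_n$, and in Lemma~\ref{lem:inc} we have $1+(n-k)/w_k\sim ca_n$. By the Cauchy--Schwarz inequality, the expected distance of $N_{n,k}$ from these values is $O(n^{3/4}\sqrt{\log n})$ and $O(\sqrt n)$ respectively. So in both cases
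\begin{equation}\label{eq:lln}
\Ex\,\big|N_{n,k}-c^{\gamma}a_n\big| = o(a_n).
\end{equation}
We write $x_+=\max(x,0)$.

\subsection{The upper bound}

Take $c>C_1$ and $b\in(C_1,c)$. By (C1), the number of classes of trees with fewer than $k$ vertices is $O(e^{bk})=O(n^{b/c})=o(a_n)$. At most $N_{n,k}$ further classes occur in $T_n$, so $A_n\leq N_{n,k}+o(a_n)$. By \eqref{eq:lln},
\begin{equation}\label{eq:upper}
\Ex\big((A_n/a_n-c^{\gamma})_+\big)\to 0 \qquad\text{for every } c>C_1.
\end{equation}

\subsection{The lower bound}

Take $0<c<C_2$. Call a fringe subtree \emph{repeated} if another fringe subtree of $T_n$ lies in the same class, and let $R_n$ be the number of repeated fringe subtrees of size at least $k$. Then $A_n\geq N_{n,k}-R_n$.

Fix $j\geq k$ and condition on the number of fringe subtrees of size $j$, which is at most $n\leq e^{cj}$. If one of them is repeated, then either its class is not in $\mathcal{J}_j$, or its class is in $\mathcal{J}_j$ and contains one of the others. By Lemma~\ref{lem:indep}, each is therefore repeated with conditional probability at most
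\[
\delta_j = \Prob(\text{the class of $T_j$ is not in $\mathcal{J}_j$}) + e^{cj}\max_{I\in\mathcal{J}_j}\Prob(T_j\in I).
\]
The numbers $\delta_j$ do not depend on $n$, and they tend to $0$ by (C2a) and (C2b), because $c<C_2$. Summing over all fringe subtrees of size at least $k$, we find that
\[
\Ex(R_n)\leq \Big(\sup_{j\geq k}\delta_j\Big)\,\Ex(N_{n,k}) = o(a_n).
\]
Together with \eqref{eq:lln}, this gives
\begin{equation}\label{eq:lower}
\Ex\big((c^{\gamma}-A_n/a_n)_+\big)\to 0 \qquad\text{for every } c\in(0,C_2).
\end{equation}

\subsection{Expectation and high probability}

Put $D_n=(A_n/a_n-C_1^{\gamma})_+ + (C_2^{\gamma}-A_n/a_n)_+$, so that
\[
(C_2^{\gamma}-D_n)\,a_n\leq A_n\leq (C_1^{\gamma}+D_n)\,a_n .
\]
Letting $c\downarrow C_1$ in \eqref{eq:upper} and $c\uparrow C_2$ in \eqref{eq:lower} shows that $\Ex(D_n)\to0$. Part (i) of both theorems follows by taking expectations. Part (ii) follows from Markov's inequality, which gives $\Prob(D_n>\varepsilon_n)\leq\varepsilon_n$ for $\varepsilon_n=\sqrt{\Ex(D_n)}$. \qed

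\section{Conclusion}

Section~\ref{sec:proof} uses only two properties of the random tree: the independence in Lemma~\ref{lem:indep} and the law of large numbers \eqref{eq:lln}. It therefore applies to any other model that has these properties. Our estimates say less about the individual sizes than those of \cite{Jan16,Fuchs}. They suffice because $N_{n,k}$ is within a logarithmic factor of $n$ at the cut-point, so any error bound that saves a power of $n$ will do. Since the hypotheses and constants are unchanged, the applications in \cite{SW} follow once (C1) and (C2) have been verified as they are there.

\end{document}
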